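\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Vip}{\overline{\varsigma}}
\newcommand{\vip}{\underline{\varsigma}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Optimal moment bounds in spde's and the Lyapunov exponents of the stochastic wave equation}
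\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the solution of a nonlinear spde driven by space-time white noise is bounded, in the convex order, by solutions of affine equations. This gives optimal bounds on moments of every real order $p\ge1$, with no sign condition on the kernel or on the initial data. For the stochastic wave equation on the line with an asymptotically linear coefficient, we prove that all these moments have Lyapunov exponents. Up to an explicit factor, they are universal constants $\gamma_p$, and
\[
\tfrac p3\sqrt{p-1}\le\gamma_p\le\tfrac p3\sqrt{p+3/2},\qquad 0<\gamma_1<\tfrac12,\qquad\gamma_2=1,\qquad\gamma_4=6/\sqrt5 .
\]
We deduce intermittency, identify the exponential growth indices of all orders for the hyperbolic Anderson model, and find the exact asymptotics, at a fixed time, of high moments, tails and spatial maxima.
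\end{abstract}

\section{Introduction}

Let $\dot W$ be a space-time white noise on $\R_+\times\R^d$ and let $\rho$ be a Lipschitz function. The mild form of an spde $\mathcal Lu=\rho(u)\,\theta\,\dot W$ is
\begin{equation}\label{E:Int}
u(t,x)=J_0(t,x)+\iint_{[0,t]\times\R^d}G(t-s,x-y)\,\theta(s,y)\,\rho(u(s,y))\,W(\ud s,\ud y).
\end{equation}
We write $I=u-J_0$ and we look for the best possible bounds on the moments of $u$. Our main example is the stochastic wave equation with speed $\kappa>0$, initial position $g\in L^2_{loc}(\R)$ and, as initial velocity, a locally finite signed measure $\mu$. It corresponds to $d=1$, $\theta\equiv1$ and
\begin{equation}\label{E:Wave}
G(t,x)=\tfrac12 1_{\{|x|\le\kappa t\}},\quad J_0(t,x)=\tfrac12\big(g(x+\kappa t)+g(x-\kappa t)+\mu([x-\kappa t,x+\kappa t])\big).
\end{equation}
(This is the normalization of \cite{CD}. The fundamental solution of $\partial_t^2-\kappa^2\partial_x^2$ is $G/\kappa$, and using it amounts to dividing $\rho$ and $\mu$ by $\kappa$.)

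The growth of moments in time is measured by the {\em moment Lyapunov exponents} $\overline m_p(x)$ and $\underline m_p(x)$, the upper and lower limits of $t^{-1}\log\E|u(t,x)|^p$ as $t\to\infty$. When they agree, we write $m_p$, and $u$ is called {\em intermittent} if $m_1<m_2/2<m_3/3<\cdots$ (see \cite{CM}). The spreading of moments in space is measured by the {\em exponential growth indices} of Conus and Khoshnevisan \cite{CK}:
\[
\underline\lambda(p)=\sup\{\alpha>0:\ h_p(\alpha)>0\},\qquad\overline\lambda(p)=\inf\{\alpha>0:\ h_p(\alpha)<0\},
\]
where $h_p(\alpha)=\limsup_{t\to\infty}t^{-1}\sup_{|x|\ge\alpha t}\log\E|u(t,x)|^p$.

Chen and Dalang \cite[Theorems 2.13 and 3.1]{CD} bounded the second moment of $u$ from both sides, with equality when $\rho^2(x)=\lambda^2(\varsigma^2+x^2)$. For even $p>2$, they obtained upper bounds from the Burkholder--Davis--Gundy inequality. For the {\em hyperbolic Anderson model}, that is, \eqref{E:Wave} with $\rho(x)=\lambda x$, this determines $m_2$ and the growth indices of order $2$. It also gives the estimate $\overline m_p\le Cp^{3/2}$ of \cite{CJKS}, and a matching lower bound is asked for in \cite[Remark 3.12]{CD}.

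Such a bound was found by Chen, Guo and Song \cite{CGS}, building on work of Hu and Wang \cite{HW}. It concerns linear $\rho$, positive constant data and even $p$, and the upper and lower constants differ. For linear $\rho$, the best upper bound that we know of is $\overline m_p\le\frac12p\sqrt{p-1}\,m_2$, which follows from hypercontractivity as in L\^e \cite{Le}. Exact asymptotics have been obtained for the Anderson model with time-independent noise \cite{BCC} and, very recently, with noise having Riesz covariances in time and space, by Balan, Chen and Wang \cite{BCW}. In those cases the growth is super-exponential and hypercontractivity gives the true dependence on $p$. We shall see that it does not for white noise. In this case, to our knowledge, even the existence of $m_p$ had been established only for $p=2$.

Our first result, Theorem \ref{T:Main}, concerns the general equation \eqref{E:Int}. If $\rho^2(x)\le L^2(\varsigma^2+x^2)$, then $u$ is a conditional expectation of the solution of an affine equation. Under the reverse inequality, the two fields exchange roles. The sharp comparison that \cite{CD} gives for $p=2$ therefore holds for every $p\ge1$. Convex comparison of diffusions goes back to Hajek \cite{Hajek}, and Jourdain and Pag\`es \cite{JP} proved it for stochastic Volterra equations by means of Euler schemes. For spde's, moment comparisons were known for nonnegative solutions of parabolic equations \cite{JKM,ChenKim}. Our coupling needs no positivity. This matters because the solution of the wave equation changes sign, as Nualart \cite{Nualart} observed in the linear case.

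For the wave equation, we obtain upper and lower bounds with the same exponential rate (Theorem \ref{T:Wave}), and we estimate this rate in Theorem \ref{T:Gamma}. Suppose only that $|\rho(x)/x|\to\lambda>0$ as $|x|\to\infty$, that the data grow subexponentially, and that $u$ is not deterministic. Then Theorem \ref{T:Lyap} states that, for all real $p\ge1$,
\[
m_p=\lambda\sqrt{\kappa/2}\;\gamma_p,\qquad\text{where}\quad\tfrac p3\sqrt{p-1}\le\gamma_p\le\tfrac p3\sqrt{p+3/2}.
\]
Thus $m_p/m_2\sim\frac13p^{3/2}$ as $p\to\infty$. We also show that $m_4=6m_2/\sqrt5$, that $u$ is intermittent, and that $m_1>0$, in contrast with the parabolic Anderson model. The lower bound on $\gamma_p$ uses a Cameron--Martin shift and H\"older's inequality, as does the lower bound in \cite{BCW}. The upper bound comes from applying It\^o's formula to a weighted $L^3$ norm on characteristic lines, whose quadratic variation is controlled by a sharp inequality of Bliss \cite{Bliss}. We do not obtain a closed formula for $\gamma_p$ when $p\notin\{2,4\}$.

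The same constants give the growth indices of all orders (Theorem \ref{T:Growth}). Finally, our bounds are uniform enough in $p$ to give exact asymptotics at a fixed time (Theorem \ref{T:High}). These include the growth of the spatial maximum in the hyperbolic Anderson model, a case left open in \cite{CJKS}.

Section \ref{S:Abs} treats the general equation. Section \ref{S:Wave} contains the moment bounds for the wave equation and their consequences for large times, and Section \ref{S:High} the results at a fixed time. Two computations are placed in the appendix.

\section{Comparison for stochastic integral equations}\label{S:Abs}

\subsection{Assumptions}

Let $G$, $\theta$ and $J_0$ be real Borel functions, with $G(t,\cdot)=0$ for $t<0$. For $z=(t,x)$ and $z'=(s,y)$, set
\[
H(z,z')=G(z-z')\theta(z'),\qquad\calT f(z)=\int_{\R_+\times\R^d}H^2(z,z')f(z')\,\ud z' .
\]

\begin{assumption}\label{A:T}
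For all $\lambda>0$ and all $z$, $\sum_{n\ge1}\lambda^n\calT^n(1+J_0^2)(z)<\infty$.
\end{assumption}

In the notation of \cite{CD}, $\sum_{n\ge1}\lambda^{2n}\calT^nf=f\rhd\calK$, so this assumption follows from Condition (G) of that paper. Its Conditions (W) and (H) will not be needed.

Stochastic integrals are those of Walsh \cite{Walsh}, $\Norm{\cdot}_p$ is the $L^p(\Omega)$-norm, and random fields are jointly measurable. A white noise is always adapted to the filtration $(\calF_t)$ in use, with increments after time $t$ independent of $\calF_t$. Solutions are sought among adapted fields $u$ such that $\sum_{n\ge1}\lambda^n\calT^n(\Norm u_2^2)<\infty$ for all $\lambda>0$. In this class, \eqref{E:Int} has exactly one solution. Indeed, the Picard iterates satisfy $\Norm{u_n-u_{n-1}}_2^2\le C^n\calT^n(1+J_0^2)$. For two solutions, $f=\Norm{u-u'}_2^2$ satisfies $f\le C\calT f$, so that $f\le C^n\calT^nf\to0$.

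Given $\lambda>0$, $\varsigma\ge0$ and independent white noises $B^1,B^2$, let $v=v^{\lambda,\varsigma}$ solve the {\em affine equation}
\begin{equation}\label{E:Aff}
v(z)=J_0(z)+\lambda\int H(z,z')\left[v(z')B^1(\ud z')+\varsigma B^2(\ud z')\right].
\end{equation}
Iteration gives $v=J_0+\sum_{n\ge1}\lambda^nV_n$, where $V_n$ is in the $n$-th Wiener chaos and $\Norm{V_n}_2^2=\calT^n(\varsigma^2+J_0^2)$. For $\varsigma=0$, this is the Anderson model.

\subsection{Main theorem}

We use the two growth conditions of \cite{CD}, in which $L,l>0$ and $\Vip,\vip\ge0$:
\begin{align}
\rho^2(x)&\le L^2(\Vip^2+x^2)\quad\text{for all }x\in\R,\label{E:Up}\\
\rho^2(x)&\ge l^2(\vip^2+x^2)\quad\text{for all }x\in\R.\label{E:Low}
\end{align}

\begin{theorem}\label{T:Main}
Let Assumption \ref{A:T} hold and let $u$ solve \eqref{E:Int}. Let $\Phi$ be a convex function of the values of a field at finitely many points, for instance $\Phi(u)=|u(z)|^p$ with $p\ge1$.

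\noindent(1) Under \eqref{E:Up}, one can realize $v^{L,\Vip}$ on an extension of the probability space so that $u=\E[v^{L,\Vip}\mid W]$. Hence $\E\,\Phi(u)\le\E\,\Phi(v^{L,\Vip})$.

\noindent(2) Under \eqref{E:Low}, one can realize $v^{l,\vip}$ so that $v^{l,\vip}=\E[u\mid B^1,B^2]$. Hence $\E\,\Phi(u)\ge\E\,\Phi(v^{l,\vip})$.

\noindent(3) Both bounds are attained: if $\rho^2(x)=\lambda^2(\varsigma^2+x^2)$, then $\E\,\Phi(u)=\E\,\Phi(v^{\lambda,\varsigma})$.

\noindent(4) Under \eqref{E:Up}, for all real $p\ge2$,
\[
\Norm{u(z)}_p^2\le J_0^2(z)+\sum_{n\ge1}\big((p-1)L^2\big)^n\,\calT^n(\Vip^2+J_0^2)(z).
\]
\end{theorem}

Part (4) has the form of the bound in \cite[Theorem 2.13]{CD}, with $\sqrt{p-1}$ in place of the constant $a_{p,\Vip}\,z_p$ used there, and without the factors $2$.

\subsubsection{Two lemmas}

\begin{lemma}\label{L:Proj}
Let $\bB=(B^1,\dots,B^m)$ be a vector of independent white noises, and let $\calG$ be generated by the restrictions of the $B^i$ to deterministic Borel sets $A_i$. If $X$ is adapted and $\E\int|X|^2\ud z<\infty$, then $\E[X\mid\calG]$ is adapted and
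\[
\E\Big[\int X\cdot\ud\bB\ \Big|\ \calG\Big]=\sum_i\int_{A_i}\E[X_i\mid\calG]\,\ud B^i .
\]
\end{lemma}

\begin{proof}
Write $\calG=\calG_s\vee\calG^s$, according to the noise before and after time $s$. If $\xi\in L^2$ is $\calF_s$-measurable, then $(\xi,\calG_s)$ is independent of the noise after $s$. So $\E[\xi\mid\calG]=\E[\xi\mid\calG_s]$, and for bounded $A\subset\;]s,\infty[\,\times\R^d$,
\[
\E[\xi B^i(A)\mid\calG]=\E[\xi\mid\calG_s]\,B^i(A\cap A_i).
\]
This is the claim for elementary $X$. It extends by linearity and $L^2$-continuity.
\end{proof}

\begin{lemma}\label{L:Rot}
Let $\bn$ be a field of unit vectors in $\R^3$, adapted to the filtration of $W$. On an extension of the probability space, there is a vector $\bB$ of three independent white noises such that $\ud W=\bn\cdot\ud\bB$ and, for adapted square-integrable $X$,
\begin{equation}\label{E:Rot}
\E\Big[\int X\cdot\ud\bB\ \Big|\ W\Big]=\int\E[X\mid W]\cdot\bn\,\ud W .
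\end{equation}
\end{lemma}

\begin{proof}
Add independent noises to form $\mathbf W=(W,W^2,W^3)$, and enlarge the filtration accordingly. Let $R(z)$ be the orthogonal reflection that exchanges $(1,0,0)$ and $\bn(z)$, or the identity if these coincide. Set $\ud\bB=R\,\ud\mathbf W$. The martingales $B^i([0,t]\times A)$ and $B^j([0,t]\times A')$ have bracket $\delta_{ij}\,t\,|A\cap A'|$, so $\bB$ is a white noise by L\'evy's theorem. The coefficient of $\ud W$ in $X\cdot\ud\bB=RX\cdot\ud\mathbf W$ is $X\cdot\bn$, and $R\bn=(1,0,0)$. Both claims follow, the second by Lemma \ref{L:Proj}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T:Main}}

(1) Let $\ba(x)=L(x,\Vip)\in\R^2$ and $\mathbf m=\rho(u)\ba(u)/|\ba(u)|^2$, with $\mathbf m=0$ where $\ba(u)=0$. Then $|\mathbf m|\le1$ and $\rho(u)=\ba(u)\cdot\mathbf m$. Apply Lemma \ref{L:Rot} to $\bn=(\mathbf m,\sqrt{1-|\mathbf m|^2})$, and let $v=v^{L,\Vip}$ be driven by $B^1,B^2$. Since $\ba$ is affine, \eqref{E:Rot} shows that $\bar v=\E[v\mid W]$ satisfies
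\[
\bar v(z)=J_0(z)+\int H(z,z')\;\ba(\bar v(z'))\cdot\mathbf m(z')\,W(\ud z').
\]
So does $u$. Therefore $f=\Norm{\bar v-u}_2^2$ satisfies $f\le L^2\calT f$, and $f=0$. Now use Jensen's inequality.

(2) Let $\ba(x)=l(x,\vip)$ and $\bn=\big(\ba(u),\sqrt{\rho^2(u)-|\ba(u)|^2}\,\big)/\rho(u)$, with $\bn=(1,0,0)$ where $\rho(u)=0$. By Lemma \ref{L:Rot},
\[
\rho(u)\,\ud W=l\,u\,\ud B^1+l\,\vip\,\ud B^2+\sqrt{\rho^2(u)-|\ba(u)|^2}\;\ud B^3 .
\]
By Lemma \ref{L:Proj}, $\E[u\mid B^1,B^2]$ solves \eqref{E:Aff} with parameters $l,\vip$.

Part (3) follows from (1) and (2). Part (4) follows from (1) and Nelson's inequality \cite{Nelson}: if $F_n$ belongs to the $n$-th chaos and $p\ge2$, then
\begin{equation}\label{E:Nelson}
\Big\|\sum_nF_n\Big\|_p^2\le\sum_n(p-1)^n\Norm{F_n}_2^2 .
\end{equation}
This proves the theorem.\hfill$\square$

\section{Stochastic wave equation}\label{S:Wave}

From now on, $u$ solves \eqref{E:Int} with \eqref{E:Wave}. Assumption \ref{A:T} holds by \cite[Proposition 3.6 and Lemma 3.10]{CD}.

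\subsection{Moment bounds}

Let $\Lambda(t,x)=\{(s,y):0\le s\le t,\ |x-y|\le\kappa(t-s)\}$, and write $z'\preceq z$ if $z'\in\Lambda(z)$. Set
\[
\tau(t,x)=\sqrt{\frac{\kappa^2t^2-x^2}{2\kappa}},\qquad l_\infty=\liminf_{|x|\to\infty}\Big|\frac{\rho(x)}x\Big|,\qquad L_\infty=\limsup_{|x|\to\infty}\Big|\frac{\rho(x)}x\Big|.
\]
Let $S=\{z:\Norm{I(z)}_2>0\}$ be the set where $u$ is random. By Lemma \ref{L:S} below, $z\in S$ unless $\rho(J_0)=0$ a.e. on $\Lambda(z)$.

Our reference field is the solution of the linear two-parameter equation
\begin{equation}\label{E:Z}
Z(a,b)=1+\int_{[0,a]\times[0,b]}Z\,\ud B,\qquad a,b\ge0,
\end{equation}
where $B$ is a white noise on the quadrant. The maps $(a,b)\mapsto(ca,b/c)$ preserve area, so we can write $\E|Z(a,b)|^p=M_p(2\sqrt{ab})$. For example, $M_2(r)=\sum_n(r/2)^{2n}/(n!)^2$ is the Bessel function $I_0(r)$. For $p\ge1$, define
\[
\gamma_p=\sup_{r>0}\frac{\log M_p(r)}r,\qquad\calK_p(t,x)=\frac{L^2}4\exp\Big(\frac{2\gamma_p}p\,L\,\tau(t,x)\Big)1_{\{|x|\le\kappa t\}} .
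\]
The symbol $\star$ stands for convolution in space and time.

\begin{theorem}\label{T:Wave}
Let $g\in L^2_{loc}(\R)$, let $\mu$ be locally finite and let $\rho$ be Lipschitz.

\noindent(1) Under \eqref{E:Up}, for all real $p\ge2$ and all $z=(t,x)$,
\[
\Norm{I(z)}_p^2\le(p-1)\left(\big[(\Vip^2+J_0^2)1_S\big]\star\calK_p\right)(z).
\]
For $1\le p<2$ and $\epsilon>0$, the same holds with $C(p,\epsilon,L,\kappa)\,e^{\epsilon t}$ in place of $p-1$.

\noindent(2) Let $0<l<l_\infty$ and $z_0\in S$. There are constants $c_p>0$, and $c>0$ independent of $p$, such that for all $p\ge1$ and $z\succeq z_0$,
\[
\Norm{I(z)}_p\ge c_p\exp\Big(\frac{\gamma_p}p\,l\,\tau(z-z_0)\Big),\qquad\Norm{I(z)}_p\ge c\exp\Big(\frac{\sqrt{p-1}}3\,l\,\tau(z-z_0)\Big).
\]
(3) If $|\rho(x)|\ge l|x|$ for all $x$, with $l>0$, then for all $p\ge1$ and $z\succeq z_0$,
\[
\Norm{I(z)}_p\ge\tfrac12\Norm{I(z_0)}_1\,M_p\big(l\,\tau(z-z_0)\big)^{1/p}.
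\]
\end{theorem}

Since $J_0=\E u$, these bounds pass to $u$ through $\frac12\Norm I_p\le\Norm u_p\le|J_0|+\Norm I_p$.

\begin{theorem}\label{T:Gamma}
(1) For all real $p\ge1$, $\gamma_p=\lim_{r\to\infty}r^{-1}\log M_p(r)$, and
\[
\frac p3\sqrt{p-1}\;\le\;\gamma_p\;\le\;\frac p3\sqrt{p+\frac32}\,.
\]
(2) $\gamma_2=1$ and $\gamma_4=6/\sqrt5$.

\noindent(3) $0<\gamma_1<1/2$, the function $p\mapsto\gamma_p$ is convex and continuous on $[1,\infty[$, and $p\mapsto\gamma_p/p$ is strictly increasing on $[2,\infty[$.
\end{theorem}

Both theorems are proved in Section \ref{SS:Proofs}.

\subsection{Some lemmas and propositions for the moment bounds}

The $n$-th chaos of $Z(a,b)$ is the multiple integral of the indicator of the set of increasing chains of $n$ points in $[0,a]\times[0,b]$. Such a chain is ordered by $a$, by $b$, and by every positive combination of the two. Any of these may therefore serve as time in \eqref{E:Z}. The field $Z$ is continuous, has all moments by \eqref{E:Nelson}, and is a two-parameter martingale. We shall use Cairoli's inequality \cite{Cairoli}: for a continuous two-parameter martingale in a white noise filtration and $q>1$, the supremum over a rectangle has $L^q$-norm at most $(q/(q-1))^2$ times that of the terminal value.

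The link with the wave equation is the change of variables
\begin{equation}\label{E:Null}
(a,b)=\lambda\sqrt{\kappa/8}\;(t+x/\kappa,\ t-x/\kappa),\qquad\ud a\,\ud b=\tfrac{\lambda^2}4\,\ud t\,\ud x,\qquad2\sqrt{ab}=\lambda\tau(t,x).
\end{equation}
It turns the equation $U(z)=1+\frac\lambda2\int_{0\preceq z'\preceq z}U\,\ud W$ into \eqref{E:Z}. Thus $Z$ is the hyperbolic Anderson model with $g=0$ and $\mu=2\delta_0$.

\begin{lemma}\label{L:S}
Let $\mathcal W(z)$ be the $\sigma$-field generated by the noise in $\Lambda(z)$. Then
\begin{equation}\label{E:Mart}
I(z')=\E[I(z)\mid\mathcal W(z')]\qquad\text{for }z'\preceq z.
\end{equation}
The set $S$ is open, $z\succeq z'\in S$ implies $z\in S$, and $\rho(u)=0$ a.e. outside $S$. Moreover, $z\notin S$ if and only if $\rho(J_0)=0$ a.e. on $\Lambda(z)$.
\end{lemma}

\begin{proof}
By Picard iteration, $u(z)$ is $\mathcal W(z)$-measurable, so Lemma \ref{L:Proj} gives \eqref{E:Mart}. The next three claims follow from $\Norm{I(z)}_2^2=\frac14\int_{\Lambda(z)}\E\rho^2(u)$; for the third, note that $S$ contains each Lebesgue point of $\E\rho^2(u)$ at which this function is positive. If $z\notin S$, then $u=J_0$ and $\rho(u)=0$ a.e. on $\Lambda(z)$. Conversely, if $\rho(J_0)=0$ a.e. on $\Lambda(z)$, then all Picard iterates equal $J_0$ there.
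\end{proof}

The next proposition is the reason why only the behavior of $\rho$ at infinity matters.

\begin{proposition}\label{P:Unb}
If $z_0\in S$, then the law of $I(z_0)$ has support unbounded both above and below.
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda(z_0)$. The functions
\[
F_1(s)=\int1_\Lambda(s,y)\,\E|\rho(u(s,y))|\,\ud y,\qquad F_2(s)=\int1_\Lambda(s,y)\,\big(1+\E u^2(s,y)\big)\,\ud y
\]
are integrable. Choose a Lebesgue point $s$ of both with $F_1(s)>0$. Set $\Lambda_\delta=\Lambda\cap(]s,s+\delta]\times\R)$ and $\bar u=\E[u\mid\calF_s]$. For $\sigma\in\{-1,0,1\}$, let
\[
h=\sigma\,\delta^{-3/2}\sgn(\rho(u))\,1_{\Lambda_\delta}.
\]
By Girsanov's theorem, $\ud W-h\,\ud z$ is a white noise under a probability $Q\ll P$ that agrees with $P$ on $\calF_s$. The density of $Q$ is in $L^2$, and $\int_\Lambda\Norm u_4^2<\infty$ by Theorem \ref{T:Main} (4). Hence $\E_Q\int_\Lambda u^2<\infty$.

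Write $[f]^2=\E_Q\int_{\Lambda_\delta}f^2$. For $z\in\Lambda_\delta$, we have $u(z)-\bar u(z)=\frac12\int_{\Lambda(z)\cap\Lambda_\delta}\rho(u)\,\ud W$, and a cone of height $\delta$ has area $\kappa\delta^2$. We apply It\^o's isometry to the martingale part and Young's inequality to the drift:
\[
[u-\bar u]\le C\big(\delta+\delta^{-3/2}\delta^2\big)[\rho(u)]\le C'\delta^{1/2}\big([\rho(\bar u)]+[u-\bar u]\big).
\]
Since $[\rho(\bar u)]^2\le C\int_s^{s+\delta}F_2=O(\delta)$, we get $[u-\bar u]=O(\delta)$ as $\delta\downarrow0$. By the Cauchy--Schwarz inequality,
\[
\E_Q\int_{\Lambda_\delta}|\rho(u)|=\E\int_{\Lambda_\delta}|\rho(\bar u)|+O(\delta^{3/2}).
\]
The case $\sigma=0$ shows that the right-hand side is $\delta F_1(s)+o(\delta)$. Therefore, for $\sigma=\pm1$,
\[
\E_QI(z_0)=\tfrac12\,\E_Q\int_\Lambda\rho(u)h=\tfrac\sigma2\,\delta^{-1/2}\big(F_1(s)+o(1)\big)\longrightarrow\pm\infty .\qedhere
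\]
\end{proof}

\begin{proposition}\label{P:Upper}
For $p\ge1$, $\gamma_p=\lim_{r\to\infty}r^{-1}\log M_p(r)\le\frac p3\sqrt{p+3/2}$.
\end{proposition}

\begin{proof}
Condition $Z(T+T',T+T')$ on the noise in $[0,T]^2\cup[T,T+T']^2$. By Lemma \ref{L:Proj}, the result is $Z(T,T)$ times an independent copy of $Z(T',T')$. Hence $M_p(r+r')\ge M_p(r)M_p(r')$. As $M_p\ge1$, Fekete's lemma gives the limit.

Let $p=3q\ge3$, fix $b$, and set $N(a)=\int_0^{b+1}e^{-y}|Z(a,y)|^3\ud y>0$. We use $a$ as time and write $Z_y=Z(a,y)$. By It\^o's formula and the stochastic Fubini theorem, $N$ has drift $D$ and quadratic variation rate $V$, where
\[
D=3\iint_{0<x<y<b+1}e^{-y}|Z_y|Z_x^2\,\ud x\,\ud y,\qquad V=9\int_0^{b+1}Z_x^2\Big(\int_x^{b+1}e^{-y}Z_y|Z_y|\,\ud y\Big)^2\ud x .
\]
With $w_y=e^{-y/3}|Z_y|$, the first integrand is $e^{-2(y-x)/3}w_yw_x^2\le e^{-2(y-x)/3}(\frac13w_y^3+\frac23w_x^3)$. So $D\le\frac92N$.

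To bound $V$, we use Bliss's inequality \cite{Bliss} with exponents $3/2$ and $3$: if $f\ge0$ and $F(s)=\int_0^sf$, then
\[
\int_0^\infty\frac{F^3(s)}{s^2}\,\ud s\le2\Big(\int_0^\infty f^{3/2}(s)\,\ud s\Big)^2,
\]
with equality for $f(s)=(1+s)^{-2}$. Take $f(e^{-y})=Z_y^2$ for $0\le y\le b+1$, and $f=0$ elsewhere. Then $\int f^{3/2}=N$ and
\[
V\le9\int_0^\infty\frac{fF^2}s\,\ud s=3\int_0^\infty\frac{F^3}{s^2}\,\ud s\le6N^2 .
\]
A second application of It\^o's formula gives
\[
\frac{\ud}{\ud a}\E N^q\le\Big(\frac92q+3q(q-1)\Big)\E N^q=q\Big(p+\frac32\Big)\E N^q,\qquad N(0)\le1 .
\]
Now $N\ge e^{-b-1}|\int_b^{b+1}Z_y\,\ud y|^3$, and $Z_b$ is a conditional expectation of $\int_b^{b+1}Z_y\,\ud y$. Therefore
\[
M_p(2\sqrt{ab})\le\exp\big(q(b+1)+q(p+3/2)a\big).
\]
The choice $b=(p+3/2)a\to\infty$ proves the bound for $p\ge3$.

For $2\le p\le3$, \eqref{E:Nelson} gives $M_p(r)^{2/p}\le I_0(r\sqrt{p-1})\le e^{r\sqrt{p-1}}$, and $\frac12\sqrt{p-1}\le\frac13\sqrt{p+3/2}$. For $1\le p\le2$, we have $\gamma_p/p\le\gamma_2/2\le\frac12<\frac13\sqrt{5/2}$.
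\end{proof}

\begin{proposition}\label{P:Lower}
Take as time some $\alpha a+\alpha'b$ with $\alpha,\alpha'>0$. Let $Y$ and $\Xi$ be adapted, with $\Norm Y_2$ locally bounded, $|\Xi|\le\delta<1$ and
\begin{equation}\label{E:Pert}
Y(a,b)=1+\int_{[0,a]\times[0,b]}(Y-\Xi)\,\ud B .
\end{equation}
(1) For all $p\ge1$, $\Norm{Y(a,b)}_p\ge\frac{1-\delta}3\exp\big(\frac23\sqrt{(p-1)ab}\,\big)$.

\noindent(2) For $p\ge1$ and $r>0$, there is $\delta(p,r)>0$ such that if $\delta\le\delta(p,r)$, then $\Norm{Y(a,b)}_p\ge\frac12M_p(r)^{n/p}$, where $n=\lfloor2\sqrt{ab}/r\rfloor$.
\end{proposition}

\begin{proof}
The hypotheses are preserved by $(a,b)\mapsto(ca,b/c)$, so it suffices to bound $Y(T,T)$.

(1) The case $p=1$ follows from $\E Y=1$. For $p>1$, put $\nu=\sqrt{p-1}$ and, on $[0,T]^2$,
\[
\varphi(a,b)=\frac1{e^{-\nu a}+e^{-\nu b}},\qquad h(a,b)=\frac{\nu^2}{2\cosh^2(\nu(a-b)/2)} .
\]
Then $\partial_a\partial_b\varphi=h\varphi$ and $\iint h^2\le\frac23\nu^3T$. Since $\varphi(a,0)+\varphi(0,b)-\varphi(0,0)\le\frac32$, we have $\varphi\le\frac32+\int_0^a\!\int_0^bh\varphi$.

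Let $\mathcal E=\exp(\int h\,\ud B-\frac12\iint h^2)$ and $y=\E[\mathcal EY]$. By the Cameron--Martin formula, $y=1+\int_0^a\!\int_0^bh\,(y-\E[\mathcal E\,\Xi])$. So the bounded function $\Delta=y-\delta-\frac23(1-\delta)\varphi$ satisfies $\Delta\ge\int_0^a\!\int_0^bh\Delta$, and iteration gives $\Delta\ge0$. By H\"older's inequality,
\[
\frac{1-\delta}3\,e^{\nu T}\le y(T,T)\le\Norm{Y(T,T)}_p\exp\Big(\frac{\iint h^2}{2(p-1)}\Big)\le\Norm{Y(T,T)}_p\,e^{\nu T/3}.
\]

(2) We may assume that $m=M_p(r)^{1/p}>1$. Let $D_j=[(j-1)r/2,jr/2]^2$. Let $\bar Y$ and $\bar\Xi$ be the conditional expectations of $Y$ and $\Xi$ given the noise in $D_1\cup\dots\cup D_n$, and set $y_j=\bar Y(jr/2,jr/2)$. By Lemma \ref{L:Proj}, $\bar Y(T,T)=y_n$, and $y_{j-1}$ is independent of the noise in $D_j$.

Let $Z_j$ be the copy of $Z$ built from this noise, starting at the lower corner of $D_j$. On $D_j$, the field $\Delta=\bar Y-y_{j-1}Z_j$ solves
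\[
\Delta(a,b)=\int_{D_j\cap([0,a]\times[0,b])}(\Delta-\bar\Xi)\,\ud B .
\]
Picard iteration in $L^{p\vee2}(\Omega)$ gives $\Norm\Delta_p\le C\delta$, with $C$ depending only on $p$ and $r$. Thus $\Norm{y_j}_p\ge m\Norm{y_{j-1}}_p-C\delta$. If $C\delta\le(m-1)/2$, then $\Norm{y_j}_p-\frac12\ge m(\Norm{y_{j-1}}_p-\frac12)$. As $y_0=1$, we conclude that $\Norm{Y(T,T)}_p\ge\Norm{y_n}_p\ge m^n/2$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:Wave} and \ref{T:Gamma}}\label{SS:Proofs}

\begin{proof}[Proof of Theorem \ref{T:Gamma}]
Part (1) combines Proposition \ref{P:Upper} with Proposition \ref{P:Lower} (1) for $\delta=0$. Part (2) follows from $\log I_0(r)\sim r$ and Lemma \ref{L:Four}.

By Proposition \ref{P:Unb}, $Z(1,1)$ is negative with positive probability, as was shown in \cite{Nualart}. Hence $M_1(2)>\E Z(1,1)=1$ and $\gamma_1>0$. The bound $\gamma_1<1/2$ is Lemma \ref{L:One}. By H\"older's inequality, $\gamma_p$ is convex and $\gamma_p/p$ is nondecreasing, and together these imply continuity on $[1,\infty[$. If $2\le p<q$, then $\gamma_1<\gamma_p/p$, so
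\[
\frac{\gamma_q-\gamma_p}{q-p}\ge\frac{\gamma_p-\gamma_1}{p-1}>\frac{\gamma_p}p .
\]
This gives $\gamma_q/q>\gamma_p/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Wave}]
(1) By Lemma \ref{L:S}, $u$ also solves \eqref{E:Int} with $\theta=1_S$. Let $v=v^{L,\Vip}$ for this $\theta$. Theorem \ref{T:Main} gives $\Norm{I(z)}_p\le\Norm{v(z)-J_0(z)}_p$. A chain that starts in $S$ stays in $S$, so
\[
V_n(z)=2^{-n}\int_{z_1\preceq\dots\preceq z_n\preceq z}1_S(z_1)\left[J_0(z_1)B^1(\ud z_1)+\Vip B^2(\ud z_1)\right]B^1(\ud z_2)\cdots B^1(\ud z_n).
\]
The reflection $\zeta_i=z-z_i$ preserves white noise and reverses the chain. Write each multiple integral as an iterated integral in the new time, so that $\zeta_1$ is integrated last, and sum over $n$. We find that $v(z)-J_0(z)$ has the law of
\begin{equation}\label{E:Rev}
\frac L2\int_{z-\Lambda(z)}1_S(z-\zeta)\,U(\zeta)\left[J_0(z-\zeta)B^1(\ud\zeta)+\Vip B^2(\ud\zeta)\right],
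\end{equation}
where $U$ is $Z$ in the coordinates \eqref{E:Null} with $\lambda=L$. By the definition of $\gamma_p$, $\frac{L^2}4\Norm{U(\zeta)}_p^2\le\calK_p(\zeta)$.

Let $p\ge2$. For $N_t=\int_{[0,t]\times\R}X\cdot\ud\bB$, It\^o's formula and H\"older's inequality give $\frac{\ud}{\ud t}\Norm{N_t}_p^2\le(p-1)\int\Norm{X(t,y)}_p^2\ud y$. Applied to \eqref{E:Rev}, this is the claim.

Let $1\le p<2$, and choose $q>p$ with $\gamma_q/q\le\gamma_p/p+\epsilon$. On $[i-1,i]\times[j-1,j]$, we have $\sqrt{ij}\le\sqrt{ab}+\sqrt{i+j}$. So by Cairoli's inequality,
\[
\Big\|\sup_{a,b\ge0}|Z(a,b)|\,e^{-2\gamma_p\sqrt{ab}/p-2\epsilon(a+b)}\Big\|_q\le C\sum_{i,j\ge1}e^{C\sqrt{i+j}-\epsilon(i+j)}<\infty .
\]
In \eqref{E:Rev}, $a+b\le L\sqrt{\kappa/2}\,t$. The Burkholder--Davis--Gundy inequality now gives the claim, after a change of $\epsilon$.

(2) and (3). Suppose that $|\rho(x)|\ge\lambda|x|$ for $|x|>A$, where $\lambda>0$ and $A\ge0$. Apply Lemma \ref{L:Rot} to $\bn=(n_1,0,\sqrt{1-n_1^2})$, where $n_1=\lambda u/\rho(u)$ if $|u|>A$ and $n_1=0$ otherwise. Let $z_0=(t_0,x_0)$, and let $\calG$ be generated by the restriction of $B^1$ to $\{z'\succeq z_0\}$. Then $\calG$ is independent of $\calF_{t_0}$. Take a bounded $\mathcal W(z_0)$-measurable $\chi$ with $\E\chi=0$ and $\xi:=\E[\chi I(z_0)]>0$. For $z\succeq z_0$, set
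\[
y(z)=\E[\chi u(z)\mid\calG]=\E[\chi I(z)\mid\calG],\qquad\eta(z)=\E\big[\chi u(z)1_{\{|u(z)|\le A\}}\mid\calG\big].
\]
Split the integral $I(z)$ at time $t_0$. The first part is $\calF_{t_0}$-measurable, so by \eqref{E:Mart} it contributes $\xi$ to $y(z)$. In the second part, we move $\chi$ inside the integral and apply Lemma \ref{L:Proj}. This yields
\[
y(z)=\xi+\frac\lambda2\int_{z_0\preceq z'\preceq z}(y-\eta)\,\ud B^1,\qquad|\eta|\le A\,\E|\chi| .
\]
In the coordinates \eqref{E:Null} of $z-z_0$, the field $Y=y/\xi$ therefore solves \eqref{E:Pert}, with
\begin{equation}\label{E:Red}
\delta=\frac{A\,\E|\chi|}\xi,\qquad\Norm{I(z)}_p\ge\frac\xi{\Norm\chi_\infty}\Norm{Y(a,b)}_p,\qquad2\sqrt{ab}=\lambda\tau(z-z_0).
\end{equation}

For (3), we may assume that $z_0\in S$. Take $\lambda=l$, $A=0$ and $\chi=\sgn I(z_0)-\E\sgn I(z_0)$. Then $Y=Z$, $\xi=\Norm{I(z_0)}_1$ and $\Norm\chi_\infty\le2$.

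For (2), take $l<\lambda<l_\infty$ and a corresponding $A$. By Proposition \ref{P:Unb}, the event $F=\{I(z_0)>K\}$ has positive probability for every $K>0$. With $\chi=1_F/P(F)-1$, we have $\xi\ge K$ and $\delta\le2A/K$, which is as small as we wish. The second bound follows from \eqref{E:Red} and Proposition \ref{P:Lower} (1), with $\delta\le1/2$. For the first, choose $r$ such that $\lambda r^{-1}\log M_p(r)\ge l\gamma_p$, then $K$ such that $\delta\le\delta(p,r)$, and use Proposition \ref{P:Lower} (2).
\end{proof}

\subsection{Intermittency}

\begin{theorem}\label{T:Lyap}
Suppose that $\rho(J_0)$ does not vanish almost everywhere, and that $|g(x)|+|\mu|([-|x|,|x|])\le C_\epsilon e^{\epsilon|x|}$ for every $\epsilon>0$. Then for all real $p\ge1$ and all $x$,
\[
l_\infty\sqrt{\kappa/2}\;\gamma_p\le\underline m_p(x)\le\overline m_p(x)\le L_\infty\sqrt{\kappa/2}\;\gamma_p .
\]
In particular, if $l_\infty=L_\infty=\lambda>0$, then $m_p=\lambda\sqrt{\kappa/2}\,\gamma_p$ and $0<m_1<m_2/2<m_3/3<\cdots$.
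\end{theorem}

\begin{proof}
For $L>L_\infty$, condition \eqref{E:Up} holds with some $\Vip$. For fixed $x$, $\sup_{\Lambda(t,x)}|J_0|\le e^{o(t)}$, and $\tau\le\sqrt{\kappa/2}\,t$ up to time $t$. So Theorem \ref{T:Wave} (1) gives the upper bound. By Lemma \ref{L:S}, there is a point $z_0\in S$, and $\tau((t,x)-z_0)\sim\sqrt{\kappa/2}\,t$. The lower bound follows from Theorem \ref{T:Wave} (2), or from \eqref{E:Mart} if $l_\infty=0$. The last statement follows from Theorem \ref{T:Gamma} (3).
\end{proof}

Thus $u$ is intermittent, although the sufficient condition ``$m_1=0$ and $\underline m_2>0$'', called full intermittency in \cite{CD}, fails.

\subsection{Exponential growth indices}

For $\lambda,\beta>0$, set
\[
\mathcal V_p(\lambda,\beta)=\kappa\left(1+\frac{\lambda^2\gamma_p^2}{2\kappa\,p^2\beta^2}\right)^{1/2}.
\]

\begin{theorem}\label{T:Growth}
Let $p\ge1$ be real and let $l,L,\beta>0$.

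\noindent(1) If $|\rho(x)|\le L|x|$, $|g(x)|\le Ce^{-\beta|x|}$ and $\int e^{\beta'|x|}|\mu|(\ud x)<\infty$ for all $\beta'<\beta$, then $\overline\lambda(p)\le\mathcal V_p(L,\beta)$.

\noindent(2) If $|\rho(x)|\ge l|x|$, $g\ge0$, $\mu\ge0$ and $g(x)\ud x+\mu(\ud x)\ge ce^{-\beta|x|}\ud x$ with $c>0$, then $\underline\lambda(p)\ge\mathcal V_p(l,\beta)$.

\noindent(3) If $\rho(x)=\lambda x$ with $\lambda\neq0$ and the data satisfy both sets of conditions, then $\underline\lambda(p)=\overline\lambda(p)=\mathcal V_p(|\lambda|,\beta)$.
\end{theorem}

For $p=2$, the value in (3) is that of \cite[Theorem 3.14]{CD}. For $p=4$, it is $\kappa\big(1+9\lambda^2/(40\kappa\beta^2)\big)^{1/2}$.

\begin{proof}
With $\mathcal V=\mathcal V_p(\lambda,\beta)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:Max}
\max_{|y|\le\kappa s}\Big(\beta|y|+\frac{\gamma_p}p\,\lambda\,\tau(s,y)\Big)=\beta\mathcal Vs,\qquad\text{attained at }y=\kappa^2s/\mathcal V .
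\end{equation}

(1) For $0<\beta'<\beta$, we have $|J_0(s,y)|\le Ce^{\beta'(\kappa s-|y|)}$. By Theorem \ref{T:Wave} (1) and \eqref{E:Max},
\[
\Norm{u(t,x)}_p\le C_\epsilon\exp\big(\epsilon t+\beta'(\mathcal V_p(L,\beta')\,t-|x|)\big)\quad\text{for all }\epsilon>0.
\]
Hence $\overline\lambda(p)\le\mathcal V_p(L,\beta')$, and we let $\beta'\uparrow\beta$.

(2) Let $j^2=\int_{\Lambda(1,y)}J_0^2$. Integrating the nonnegative function $J_0$ over the part of $\Lambda(1,y)$ below time $1/4$, we find that
\[
j\ge c\,(g\,\ud x+\mu)([y-\kappa/2,y+\kappa/2])\ge c'e^{-\beta|y|}.
\]
Let $X=v^{l,0}(1,y)-J_0(1,y)$. Its first chaos gives $\Norm X_2\ge lj/2$, and Theorem \ref{T:Wave} (1) gives $\Norm X_4\le Cj$. By Theorem \ref{T:Main} (2) and H\"older's inequality,
\[
\Norm{I(1,y)}_1\ge\Norm X_1\ge\Norm X_2^3/\Norm X_4^2\ge c''e^{-\beta|y|}.
\]
Now let $\kappa<\alpha<\mathcal V=\mathcal V_p(l,\beta)$. Apply Theorem \ref{T:Wave} (3) with $z=(t,\alpha t)$ and $z_0=(1,\alpha t-\kappa^2(t-1)/\mathcal V)$. By \eqref{E:Max}, $\log\Norm{u(z)}_p\ge\beta(\mathcal V-\alpha)t+o(t)$, so $h_p(\alpha)>0$.

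(3) follows, since $h_p$ is nonincreasing and so $\underline\lambda(p)\le\overline\lambda(p)$.
\end{proof}

\section{High moments and tails in the stochastic wave equation}\label{S:High}

For $z\in S$, let $\tau^*(z)=\sup\{\tau(z-z_0):z_0\in S\cap\Lambda(z)\}$. This is positive because $S$ is open.

\begin{theorem}\label{T:High}
Let $g\in L^2_{loc}(\R)$, let $\mu$ be locally finite, and suppose that $l_\infty=L_\infty=\lambda>0$. For all $z\in S$,
\[
\lim_{p\to\infty}\frac{\log\E|u(z)|^p}{p^{3/2}}=\frac{\lambda\tau^*(z)}3,\qquad\lim_{y\to\infty}\frac{\log P(|u(z)|>y)}{(\log y)^3}=-\frac4{3\lambda^2\tau^*(z)^2}.
\]
If $g\equiv w$, $\mu(\ud x)=\widetilde w\,\ud x$ and $\rho(w)\ne0$, then $\tau^*(t,x)=\sqrt{\kappa/2}\,t$, and for each $t>0$,
\[
\lim_{R\to\infty}\frac{\log\max_{|x|\le R}|u(t,x)|}{(\log R)^{1/3}}=\frac12\big(3\kappa\lambda^2t^2\big)^{1/3}\quad\text{a.s.}
\]
\end{theorem}

The passage from high moments to tails and maxima follows the route taken by X.~Chen \cite{XChen} for the parabolic Anderson model.

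\begin{proof}
Let $0<l<\lambda<L$ and $z_0\in S\cap\Lambda(z)$. By Theorems \ref{T:Wave} and \ref{T:Gamma}, with constants that do not depend on $p\ge2$,
\[
c\,e^{l\tau(z-z_0)\sqrt{p-1}/3}\le\Norm{I(z)}_p\le C\sqrt p\;e^{L\tau^*(z)\sqrt{p+3/2}/3}.
\]
This gives the first limit, which we call $A$. Let $X=\log^+|u(z)|$. For every real $\vartheta$,
\[
\lim_{\ell\to\infty}\ell^{-3}\log\E\,e^{\vartheta\ell^2X}=A\,(\vartheta\vee0)^{3/2},
\]
a differentiable function of $\vartheta$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $X/\ell$ satisfies a large deviation principle with speed $\ell^3$ and rate $4x^3/(27A^2)$, $x\ge0$. This gives the second limit.

For the constant data, $S=\{t>0\}$ by Lemma \ref{L:S}, and $u$ is continuous \cite[Theorem 4.1]{CD} and stationary in $x$. Let $c_t=3\kappa\lambda^2t^2/8$. The variables $\log|u(t,2\kappa tj)|$, $j\ge1$, are i.i.d., and each exceeds $((1-\epsilon)c_t\log n)^{1/3}$ with probability $n^{-1+\epsilon+o(1)}$. The probability that none of the first $n$ does so is summable in $n$, so the Borel--Cantelli lemma gives the lower bound.

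By \eqref{E:Mart} and Cairoli's inequality in the coordinates \eqref{E:Null},
\[
\Big\|\max_{|x|\le\kappa\epsilon}|I(t,x)|\Big\|_p\le4\Norm{I(t+\epsilon,0)}_p,\qquad p\ge2 .
\]
By Chebyshev's inequality, this maximum exceeds $e^\ell$ with probability at most $\exp(-(1+o(1))\ell^3/c_{t+\epsilon})$. Take $\ell^3=(1+\epsilon)c_{t+\epsilon}\log R$. A union bound and the Borel--Cantelli lemma along $R=2^n$ give the upper bound, as $\epsilon\downarrow0$.
\end{proof}

\appendix
\section{Two technical lemmas}

\begin{lemma}\label{L:Four}
We have
\[
M_4(r)=\sum_{n\ge0}c_n\frac{(r/2)^{2n}}{(n!)^2},\qquad\text{where}\quad\sum_{n\ge0}c_n\zeta^n=\frac1{3\sqrt{1-4\zeta}-2}=1+6\zeta+42\zeta^2+\cdots.
\]
The ratio $M_4(r)/I_0(6r/\sqrt5)$ is bounded above and below by positive constants.
\end{lemma}

\begin{proof}
Write $Z_x=Z(a,x)$ and $F(x,y)=\E[Z_x^2Z_y^2]$ for $x\le y$. The martingale property in the second variable gives $\E[Z_r^2Z_xZ_y]=F(r,x)$ for $r\le x\le y$. It\^o's formula in $a$ therefore yields the closed equation
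\[
\partial_aF(x,y)=\int_0^xF(r,y)\,\ud r+5\int_0^xF(r,x)\,\ud r+\int_x^yF(x,r)\,\ud r,\qquad F|_{a=0}=1 .
\]
For $\frac12\le\nu\le1$, set
\[
\ell_\nu(a)=\iint_{0<x<y}e^{-x-\nu(y-x)}F(x,y)\,\ud x\,\ud y,\qquad f(a)=\int_0^\infty e^{-x}F(x,x)\,\ud x .
\]
These are $O(e^{Ca})$, since $F(x,y)\le e^{2\gamma_4\sqrt{ay}}\le e^{y/4+4\gamma_4^2a}$. By Fubini's theorem, for $\nu<1$,
\[
\ell_\nu'=\frac{\ell_\nu-\ell_1}{1-\nu}+\frac{5\ell_1+\ell_\nu}\nu=\frac{\ell_\nu+(5-6\nu)\ell_1}{\nu(1-\nu)},\qquad f'=6\ell_1,
\]
with $\ell_\nu(0)=1/\nu$ and $f(0)=1$. For small $\zeta>0$, let a hat denote the Laplace transform at $1/\zeta$. Choose $\nu=(1+\sqrt{1-4\zeta})/2$, so that $\nu(1-\nu)=\zeta$. Then $\hat\ell_\nu$ cancels from the first equation, which leaves $\hat\ell_1=(1-\nu)/(6\nu-5)$. Hence
\[
\iint_{\R_+^2}e^{-a-x}M_4\big(2\sqrt{\zeta ax}\big)\,\ud a\,\ud x=\frac{\hat f}\zeta=1+6\hat\ell_1=\frac1{3\sqrt{1-4\zeta}-2}.
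\]
The right-hand side equals $\sum_k3^k(1-\sqrt{1-4\zeta})^k$, so $c_n>0$. Its only singularity in $|\zeta|<1/4$ is a simple pole at $5/36$, so $c_n\sim C(36/5)^n$. By scaling, $M_4(2\sqrt{ax})$ and $\sum c_n(ax)^n/(n!)^2$ have the same double Laplace transform for all large arguments. They are therefore equal, and both claims follow.
\end{proof}

The last lemma is a fractional moment estimate, in the spirit of those used for directed polymers \cite{CV}.

\begin{lemma}\label{L:One}
$\gamma_1<1/2$.
\end{lemma}

\begin{proof}
Let $k(x)=e^{-x/2}1_{\{x\ge0\}}$ and $w(b)=k(b)Z(a,b)$. With $a$ as time, $\ud w(b)=\int k(b-x)w(x)B(\ud a,\ud x)$. Let $\epsilon\le1/8$ be small and $\eta=\epsilon^{3/2}$. Constants $C$ do not depend on $\epsilon$. For $c\in\R$, let $\phi_c(b)=e^{-\epsilon|b-c|}$ and
\[
Y(c)=\int\phi_cw^2,\qquad\psi_c(x)=\int k(b-x)\phi_c(b)w(b)\,\ud b,\qquad Q(c)=\int\phi_c\,w\,\psi_c .
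\]
Then $Y>0$, $Y(c')\le e^{\epsilon|c-c'|}Y(c)$, and $|Q|\le2Y$ by Young's inequality. Put $y=\sqrt Y$ and $U=Y-\eta Q$. We shall show that $\E\int\sqrt U\,\ud c$ grows at a rate less than $1/2$.

{\em Step 1.} By It\^o's formula,
\[
\ud Y=(k^2*Y)\,\ud a+2\int w\psi_c\,B(\ud a,\ud x),\qquad\ud Q=R\,\ud a+\int w\tilde\psi_c\,B(\ud a,\ud x),
\]
where
\begin{gather*}
R=\iiint_{x<r<b}e^{-(b-x)}\phi_c(b)\phi_c(r)\,w^2(x)\,\ud x\,\ud r\,\ud b,\\
\tilde\psi_c(x)=\iint k(b-x)\phi_c(b)\,e^{-|b-r|/2}\phi_c(r)w(r)\,\ud r\,\ud b .
\end{gather*}
Comparing $\phi_c(b)$ and $\phi_c(r)$ with $\phi_c(x)$, and using the Cauchy--Schwarz inequality, we get
\[
\tfrac12\int\phi_c^2w^2\le R\le2Y,\qquad\psi_c^2+\tilde\psi_c^2\le C\phi_cY,\qquad\int w^2\psi_c^2\ge\frac{Q^2}{\int\phi_c^2}=\epsilon Q^2 .
\]
So the quadratic variation rate $V$ of $U$ satisfies $2\epsilon Q^2-C\eta^2Y^2\le V\le CY^2$. Moreover, $|k^2*Y-Y|\le C\epsilon Y$. If $D$ is the drift of $\sqrt U$ and $q=Q/Y$, it follows that
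\begin{align*}
D-\tfrac12\sqrt U&=\frac{k^2*Y-Y+\eta Q-\eta R}{2\sqrt U}-\frac V{8U^{3/2}}\\
&\le\frac{k^2*Y-Y}{2y}-\frac{\eta R}{2y}+\Big(\frac{\eta q}2-\frac{\epsilon q^2}8\Big)y+C\epsilon^2y .
\end{align*}
The last parenthesis is at most $\eta^2/(2\epsilon)=\epsilon^2/2$.

{\em Step 2.} We integrate over $c$. Since $\int k^2=1$ and $\int y(c-x)\,\ud c=\int y(c)\,\ud c$,
\[
\int\frac{k^2*Y-Y}y\,\ud c=\iint k^2(x)\,\frac{(y(c-x)-y(c))^2}{y(c)}\,\ud c\,\ud x\le C\epsilon^2\int y\,\ud c .
\]
Since $|\log y(c)-\log y(b)|\le\epsilon|b-c|/2$,
\[
\int\frac{\phi_c^2(b)}{y(c)}\,\ud c\ge\frac4{5\epsilon\,y(b)}\ge\frac15\int\frac{\phi_c(b)}{y(c)}\,\ud c .
\]
Multiplying by $w^2(b)$ and integrating in $b$ gives $\int R/y\,\ud c\ge\frac1{10}\int y\,\ud c$. Altogether,
\[
\int\Big(D-\tfrac12\sqrt U\Big)\ud c\le\Big(C\epsilon^2-\frac{\epsilon^{3/2}}{20}\Big)\int y\,\ud c\le-\delta\int\sqrt U\,\ud c
\]
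for some $\delta>0$, once $\epsilon$ is fixed small enough.

{\em Step 3.} The drift and the diffusion coefficient of $\sqrt U$ are $O(y)$, and $\E Y(c)=O(e^{-\epsilon|c|})$ locally uniformly in $a$. We may therefore take expectations and integrate in $c$, which gives $\E\int\sqrt U\,\ud c=O(e^{(1/2-\delta)a})$. On the other hand, $\int\sqrt U\,\ud c\ge C^{-1}\int_a^{a+1}|w(b)|\,\ud b$, and $\E|w(b)|\ge e^{-(a+1)/2}M_1(2a)$ for $a\le b\le a+1$. Hence $2\gamma_1\le1-\delta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCC} R.~M. Balan, L. Chen and X. Chen. Exact asymptotics of the stochastic wave equation with time-independent noise. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022.

\bibitem{BCW} R.~M. Balan, L. Chen and J. Wang. Exact super-exponential moment growth for the one-dimensional hyperbolic Anderson model: Skorohod regime. arXiv:2611.37647, 2026.

\bibitem{Bliss} G.~A. Bliss. An integral inequality. {\em J. London Math. Soc.} 5, 40--46, 1930.

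\bibitem{Cairoli} R. Cairoli. Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. {\em S\'eminaire de Probabilit\'es IV}, Lecture Notes in Math. 124, Springer, 1970.

\bibitem{CM} R.~A. Carmona and S.~A. Molchanov. Parabolic Anderson problem and intermittency. {\em Mem. Amer. Math. Soc.} 108(518), 1994.

\bibitem{CD} L. Chen and R.~C. Dalang. Moment bounds in spde's with application to the stochastic wave equation. arXiv:1401.6506, 2014. (Our numbering refers to this preprint. See also {\em Stochastic Process. Appl.} 125, 1605--1628, 2015.)

\bibitem{CGS} L. Chen, Y. Guo and J. Song. Moments and asymptotics for a class of SPDEs with space-time white noise. {\em Trans. Amer. Math. Soc.} 377, 2024. arXiv:2206.10069.

\bibitem{ChenKim} L. Chen and K. Kim. Stochastic comparisons for stochastic heat equation. arXiv:1912.05350, 2019.

\bibitem{XChen} X. Chen. Spatial asymptotics for the parabolic Anderson models with generalized time-space Gaussian noise. {\em Ann. Probab.} 44, 2016. arXiv:1603.09094.

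\bibitem{CV} F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. {\em ALEA} 2, 2006.

\bibitem{CJKS} D. Conus, M. Joseph, D. Khoshnevisan and S.-Y. Shiu. Intermittency and chaos for a stochastic non-linear wave equation in dimension 1. arXiv:1112.1909, 2011.

\bibitem{CK} D. Conus and D. Khoshnevisan. On the existence and position of the farthest peaks of a family of stochastic heat and wave equations. {\em Probab. Theory Related Fields} 152, 2012.

\bibitem{DZ} A. Dembo and O. Zeitouni. {\em Large deviations techniques and applications}. Second edition, Springer, 1998.

\bibitem{Hajek} B. Hajek. Mean stochastic comparison of diffusions. {\em Z. Wahrsch. Verw. Gebiete} 68, 1985.

\bibitem{HW} Y. Hu and X. Wang. Matching upper and lower moment bounds for a large class of stochastic PDEs driven by general space-time Gaussian noises. {\em Stoch. Partial Differ. Equ. Anal. Comput.} 12, 2024.

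\bibitem{JKM} M. Joseph, D. Khoshnevisan and C. Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. {\em Ann. Probab.} 45, 2017.

\bibitem{JP} B. Jourdain and G. Pag\`es. Convex ordering for stochastic Volterra equations and their Euler schemes. arXiv:2211.10186, 2022.

\bibitem{Le} K. L\^e. A remark on a result of Xia Chen. {\em Statist. Probab. Lett.} 118, 2016.

\bibitem{Nelson} E. Nelson. The free Markoff field. {\em J. Funct. Anal.} 12, 1973.

\bibitem{Nualart} D. Nualart. Some remarks on a linear stochastic differential equation. {\em Statist. Probab. Lett.} 5, 1987.

\bibitem{Walsh} J.~B. Walsh. An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, Springer, 1986.

\end{thebibliography}
\end{document}
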